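# Smooth and proper $E_n$-algebras: an inductive proof of Lurie's dualizability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lurie conjectured that an $E_n$-algebra is fully dualizable in the higher Morita category exactly when it is dualizable over its factorization homologies on spheres. Bustillo Vazquez and Scheimbauer–Steffens–Stewart proved this in 2026 by building geometric models of the $2^n$ top-dimensional units and counits. We give a short algebraic proof, by induction on $n$, that needs no such models.

## 1. Introduction

Let $\mathcal C$ be a presentably symmetric monoidal ∞-category, and let $\mathrm{Mor}_n(\mathcal C)$ be the Morita $(\infty,n+1)$-category of $E_n$-algebras in $\mathcal C$. For an $E_n$-algebra $A$ and $0\le k\le n$, put
$$U_k(A)=\int_{\mathbb R^{n-k}\times(\mathbb R^k\setminus 0)}A=\int_{S^{k-1}\times\mathbb R^{n-k+1}}A .$$
Radial stacking makes $U_k(A)$ an associative algebra and $A=\int_{\mathbb R^n}A$ a left module over it. In particular $U_0(A)=\mathbf 1$. The choice of $k$-plane does not matter, because $SO(n)$ is connected.

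**Theorem.** *An $E_n$-algebra $A$ is $(n+1)$-dualizable in $\mathrm{Mor}_n(\mathcal C)$ if and only if $A$ is a dualizable left $U_k(A)$-module for every $0\le k\le n$.*

### Previous work

The statement is due to Lurie [Lur, Remark 4.1.27]. For $n=1$ it is the classical condition "smooth and proper" [HA, §4.6.4]. The case $n=2$ is treated in [BJS, BJSS]. Gwilliam and Scheimbauer [GS] proved that every $E_n$-algebra is $n$-dualizable.

I know of two proofs of the general case: that of Bustillo Vazquez [BV], and that of Scheimbauer, Steffens and Stewart [SSS, Theorem A]. Both have three parts.

1. They construct all $2^n$ iterated units and counits of $A$ geometrically. [BV] uses stratified handlebodies, and [SSS] uses the fold and bend maps of [GS].
2. They identify the module structures on each of these. [SSS] does this by Morse theory.
3. They prove a separate theorem that lifts adjoints from ordinary bimodules to $n$-morphisms.

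Both papers also prove relative versions and an invertibility criterion, which are not treated here.

### What is new

The new contribution is the proof, which is algebraic, as hoped for in [Hau17, §1.3]. Let $\bar A$ be the $E_{n-1}$-algebra underlying $A$. We show directly that

> $A$ is $(n+1)$-dualizable if and only if $\bar A$ is $n$-dualizable in $\mathrm{Mor}_{n-1}(\mathcal C)$ and $A$ is dualizable over $U_n(A)$.

Two short lemmas replace the three parts above.

- Lemma 4 is purely formal. It reduces full dualizability to a condition on the evaluation ("proper") and a condition on one iterated unit ("smooth").
- Lemma 5 says that iterated adjointability is unchanged by restriction of scalars. It turns the first condition into dualizability of $\bar A$.

The second condition is then read off from the universal property of a unit. No stratified spaces, Morse theory or separate lifting theorem are needed.

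The argument occupies §§2.4–4. It uses two background facts: the theorem of [GS], and the folklore description of $E_n$-modules as iterated bimodules. Both are proved algebraically in §§5–6.

The idea of using regular bimodules comes from [SSS, §2.4.8], and Lemma 3 is due to Araújo [Ara]. We prove what we need of both.

## 2. The Morita category

### 2.1 Bimodules

Let $\mathcal D$ be a monoidal ∞-category with geometric realizations, preserved by $\otimes$ in each variable. Let $\mathrm{Mor}_1(\mathcal D)$ be the $(\infty,2)$-category of algebras, bimodules and bimodule maps.

We read a $(T,S)$-bimodule as a morphism $S\to T$, so that $gf=g\otimes_T f$. The references use the opposite direction, but reversing morphisms does not affect full dualizability. A left $T$-module is *dualizable* if it has a right adjoint as a morphism $\mathbf 1\to T$.

We use four standard facts.

- **(B1)** An algebra map $\phi:S\to T$ gives an adjunction $\phi_*={}_TT_S\dashv\phi^*={}_ST_T$. Precomposition with $\phi_*$ and postcomposition with $\phi^*$ are restrictions of scalars, and are monadic. For $S=\mathbf 1$, the monad $\phi^*\phi_*$ is the algebra $T$ in $\mathrm{End}(\mathbf 1)=\mathcal D$. [HA, §§4.3.3, 4.6.2, 4.7.3]
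- **(B2)** A bimodule has a right adjoint if and only if its underlying left module is dualizable. [HA, 4.6.2.13]
- **(B3)** If $\mathcal D$ is symmetric monoidal, every algebra $A$ has the dual $A^{\mathrm{rev}}$. The evaluation bimodule has underlying object $A$. [HA, §4.6.3]
- **(B4)** A $\mathcal C$-linear equivalence $\mathrm{LMod}_S(\mathcal C)\simeq\mathrm{LMod}_T(\mathcal C)$ is composition with an invertible bimodule. It therefore preserves dualizable modules. [HA, 4.8.4.1]

### 2.2 Iterated bimodules

For a symmetric monoidal ∞-category $\mathcal X$, let $\mathrm{Alg}(\mathcal X)$ consist of its algebras and $\mathrm{BMod}(\mathcal X)$ of its triples (algebra, bimodule, algebra). Both carry the pointwise tensor product, and the two operations commute. By Dunn additivity [HA, 5.1.2.2], $\mathrm{Alg}^n(\mathcal C)$ is the ∞-category of $E_n$-algebras. For $n=0$ we mean unpointed objects, and $\mathrm{Mor}_0(\mathcal C)=\mathcal C$.

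We use only the following description of $\mathrm{Mor}_n(\mathcal C)$.

**(M1)** It is the globular part of a symmetric monoidal $n$-fold category object $\mathbb A$ in ∞-categories. For $i\in\{0,1\}^n$, the term $\mathbb A_i$ is obtained from $\mathcal C$ by applying $\mathrm{Alg}$ for each $0$ and $\mathrm{BMod}$ for each $1$. In each direction, $\mathbb A$ is the double ∞-category of algebras and bimodules, composed by relative tensor product.

Thus a $k$-morphism is an object of $\mathrm{BMod}^k\mathrm{Alg}^{n-k}(\mathcal C)$ with globular boundary. A *homomorphism* between parallel $k$-morphisms is a map in this ∞-category that is the identity on the boundary. The $(n+1)$-morphisms are the homomorphisms of $n$-morphisms. Taking fibres over the boundary gives:

**(M2)** Let $1\le k\le n$. The $(k-1)$-morphisms with a fixed boundary, the $k$-morphisms between them, and the homomorphisms of the latter form $\mathrm{Mor}_1(\mathcal D)$. Here $\mathcal D=\mathrm{Alg}^{n-k}(\mathcal V)$, and $\mathcal V$ is the $E_{n-k+1}$-monoidal ∞-category of iterated bimodules over that boundary. Also $\mathrm{End}(\mathbf 1)\simeq\mathrm{Mor}_{n-1}(\mathcal C)$, with composition given by $\otimes$.

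We work before univalent completion, which does not affect duals or adjoints.

**Models.** In Haugseng's model [Hau17, Hau23], (M1) is the construction and (M2) follows from [Hau17, Theorem 1.3 and §5.5]. For that model our proof uses no result of [BV] or [SSS].

In the pointless factorization model of [SSS], (M1) is the description in their §2.4.5, and (M2) follows by taking the same fibres. That description is part of the construction of their category, since it supplies the identity morphisms. They defer the proofs of two of its ingredients to a sequel. We need nothing further about their model, so the proof applies to it as well.

### 2.3 Two background facts

For an object or morphism $x$, put $\Omega^1_x=\mathrm{End}(x)$ and $\Omega^j_x=\Omega^{j-1}_{\mathrm{id}_x}$. The ∞-category $\mathcal C=\Omega^n_{\mathbf 1}$ acts by $\otimes$ on the ∞-category of $n$-morphisms with any fixed boundary. The composition functors of $\mathbb A$ are symmetric monoidal, so they are $\mathcal C$-linear in each variable.

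**Proposition A** ([GS], in the factorization model). *In $\mathrm{Mor}_n(\mathcal C)$, $n\ge1$, every object has a dual, and every $k$-morphism with $1\le k<n$ has a right adjoint.*

**Proposition B.** *For $n\ge1$ there is a $\mathcal C$-linear equivalence $\Omega^n_A\simeq\mathrm{LMod}_{U_n(A)}(\mathcal C)$ that takes the identity to the module $A$.*

These are proved in §5 and §6.

### 2.4 Regular morphisms

Let $1\le k\le n$. By (M2) and (B1), a homomorphism $\phi:S\to T$ of $(k-1)$-morphisms gives a $k$-morphism $\phi_*:S\to T$. We call such morphisms *regular*.

**Lemma 1.** *Regular $k$-morphisms are closed under composition and, for $k\geq2$, under whiskering by $(k-1)$-morphisms. Each has a right adjoint. If $k<n$, the unit and counit can be chosen regular.*

*Proof.* By (B1), $\psi_*\phi_*\simeq(\psi\phi)_*$.

The bimodule $\phi_*$ is a restriction of $\mathrm{id}_T$. It is therefore characterized by a map $\phi_*\to\mathrm{id}_T$ over $(\mathrm{id}_T,\phi)$ that is invertible on underlying objects. Whiskering by $h$ is a relative tensor product, so it is functorial for such maps and is computed on underlying objects. It gives a map $h\phi_*\to\mathrm{id}_{hT}$ over $(\mathrm{id}_{hT},h\phi)$, again invertible on underlying objects. Hence $h\phi_*\simeq(h\phi)_*$. The same holds on the other side.

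By (B1), $\phi_*\dashv\phi^*$, with unit and counit given by homomorphisms. If $k=n$, these are $(n+1)$-morphisms and we are done. If $k<n$, apply $(-)_*$ to them. This operation respects identities, composition and whiskering, so the triangle identities persist. ∎

## 3. Three formal lemmas

In this section $\mathcal M$ is any symmetric monoidal $(\infty,n+1)$-category. We regard objects as $0$-morphisms, composed by $\otimes$.

For an adjunction $f\dashv f^R$ of $k$-morphisms, write $\eta_f=\eta(f)$ for the unit and $\epsilon_f=\epsilon(f)$ for the counit. For an object these are the coevaluation and evaluation. Juxtaposition denotes composition of $k$-morphisms and the induced horizontal composition of higher cells. The symbol $\circ$ denotes composition of $(k+1)$-morphisms.

Recall three elementary facts. Adjunctions compose, with
$$\eta_{gf}=(f^R\eta_g f)\circ\eta_f,\qquad \epsilon_{gf}=\epsilon_g\circ(g\,\epsilon_f\,g^R).\tag{1}$$
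An adjunction gives equivalences of higher categories
$$\mathrm{Hom}(x,f^Rz)\simeq\mathrm{Hom}(fx,z),\qquad \alpha\mapsto(\epsilon_fz)\circ(f\alpha),\tag{2}$$
with inverse $\beta\mapsto(f^R\beta)\circ(\eta_fx)$. Finally, suppose $\eta_f$ and $\epsilon_f$ have right adjoints. Taking right adjoints of the triangle identities gives
$$f^R\dashv f\quad\text{with unit }\epsilon_f^R\text{ and counit }\eta_f^R\tag{3}$$
(compare [Lur, Remark 3.4.22]).

**Definition.** Every $(n+1)$-morphism is *good*. For $k\le n$, a $k$-morphism is *good* if it has a right adjoint with good unit and counit.

This is the iterated right adjunctibility of [JFS].

**Lemma 2.** *Equivalences are good. Good morphisms are closed under whiskering and composition. Goodness can be tested on any choice of adjunction.*

*Proof.* The unit and counit of an equivalence are equivalences. Whiskering is a functor, so it preserves adjunctions at all levels. Closure under composition follows from (1) by downward induction. Any two choices of unit, or of counit, differ by composition with an equivalence. ∎

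Unwinding [Lur, §2.3], an object is $(n+1)$-dualizable when it belongs to a class of $k$-morphisms, $0\le k\le n$, with the following property. Each member has a left and a right adjoint in the class, and for $k<n$ the units and counits also lie in the class.

**Lemma 3** (Araújo). *An object is $(n+1)$-dualizable if and only if it is good.*

*Proof.* Only "if" needs proof, and we may assume $n\ge1$. For $k<n$, let $G_k$ consist of the $k$-morphisms $f$ such that $f$ and $f^R$ are good. Let $G_n$ consist of all units and counits of adjunctions $f\dashv f^R$ with $f\in G_{n-1}$. A good object lies in $G_0$, because its dual has the same evaluation and coevaluation up to the symmetry.

Let $f\in G_k$ with $k<n$. By (3), $f^R$ lies in $G_k$ and is also a left adjoint of $f$. Moreover $\eta_f^R$ and $\epsilon_f^R$ are a counit and a unit for $f^R$. Hence $\eta_f,\epsilon_f\in G_{k+1}$, and $G_n$ is closed under right adjoints.

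It remains to find left adjoints in $G_n$. Let $f\in G_{n-1}$. Applying (3) twice shows that $\eta_f^{RR}$ is another unit for $f\dashv f^R$. So $\eta_f\simeq(tf)\circ\eta_f^{RR}$ for an automorphism $t$ of $f^R$. Thus $\eta_f$ has the left adjoint $\eta_f^R\circ(t^{-1}f)$, which is a counit for $f^R\dashv f$ and so lies in $G_n$. The same argument applies to $\epsilon_f$. ∎

The next lemma removes the need to compute the tree of units and counits.

**Lemma 4.** *Suppose that all $j$-morphisms with $0\le j<n$ have right adjoints. Let $f$ be a $k$-morphism with $k<n$. Then $f$ is good if and only if $\epsilon_f$ is good and the iterated unit $\eta^{n-k}(f)$ has a right adjoint.*

*Proof.* Only "if" needs proof. We use downward induction on $k$. For $k=n-1$ the claim is the definition. For $k<n-1$, the inductive hypothesis applied to $\eta_f$ reduces us to showing that $\epsilon(\eta_f)$ is good.

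Put $a=f\eta_f$ and $b=\epsilon_f f$. Then $b$ is good, and $a$ has a right adjoint with counit $\epsilon_a=f\epsilon(\eta_f)$.

Now move the notation up one level, so that juxtaposition composes $(k+1)$-morphisms. The triangle identity for $f$ says $ba\simeq\mathrm{id}_f$. Hence $\epsilon_{ba}=\epsilon_b\circ(b\,\epsilon_a b^R)$ is invertible. The interchange law and the triangle identity for $b$ give
$$(\epsilon_{ba}\,b)\circ(b\,a\,a^R\eta_b)\;\simeq\;(\epsilon_b b)\circ(b\,\eta_b)\circ(b\,\epsilon_a)\;\simeq\; b\,\epsilon_a .$$
The left side is good, because $\eta_b$ is good and $\epsilon_{ba}$ is invertible. The right side is the image of $\epsilon(\eta_f)$ under the equivalence
$$\mathrm{Hom}(f^Rf,f^Rf)\simeq\mathrm{Hom}(ff^Rf,f)$$
of (2). So $\epsilon(\eta_f)$ is good. ∎

## 4. Proof of the theorem

Now let $\mathcal M=\mathrm{Mor}_n(\mathcal C)$. Regular morphisms are good, by Lemma 1 and downward induction.

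**Lemma 5.** *Let $1\le k\le n$, let $f:X\to Y$ be a $k$-morphism, and let $p:X'\to X$ be regular. Then $f$ is good if and only if $fp$ is good.*

*Proof.* "Only if" follows from Lemma 2. We prove "if" by downward induction on $k$. For $k=n$, the bimodules $f$ and $fp$ have the same underlying left module, so (B2) applies.

Let $k<n$ and suppose that $fp$ is good. By Proposition A, $f$ has a right adjoint. Put $q=p^R$, and choose $\eta_p$ and $\epsilon_p$ regular. By (1), the morphisms
$$\epsilon_f\circ(f\epsilon_pf^R)\qquad\text{and}\qquad(q\,\eta_f\,p)\circ\eta_p$$
are good. In each, the right-hand factor is regular. By induction, $\epsilon_f$ and $q\,\eta_f\,p$ are good.

Whiskering the latter shows that $pq\,\eta_f\,pq$ is good. The interchange law gives
$$\eta_f\circ(\epsilon_p\,\epsilon_p)\;\simeq\;(\epsilon_p\,f^Rf\,\epsilon_p)\circ(pq\,\eta_f\,pq),$$
and the right side is good by Lemma 2. The horizontal composite $\epsilon_p\epsilon_p:pqpq\to\mathrm{id}_X$ is regular by Lemma 1. By induction again, $\eta_f$ is good. ∎

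**Proof of the Theorem.** We use induction on $n$. For $n=0$, both conditions say that $A$ is dualizable in $\mathcal C$.

Let $n\ge1$. By Proposition A and Lemmas 3 and 4, $A$ is $(n+1)$-dualizable if and only if

- **(P)** the evaluation $\epsilon_A$ is good, and
- **(S)** the $n$-morphism $\eta^n(A)$ has a right adjoint.

*Condition (P).* Regard $A$ as an algebra in $\mathrm{Alg}^{n-1}(\mathcal C)$, with underlying object $\bar A$. Let $p:\mathbf 1\to A\otimes A^{\mathrm{rev}}$ be the regular morphism given by the unit map. By (B1) and (B3),
$$\epsilon_A\,p\simeq\bar A\quad\text{in}\quad\mathrm{End}(\mathbf 1)\simeq\mathrm{Mor}_{n-1}(\mathcal C).$$
By Lemmas 5 and 3, (P) holds if and only if $\bar A$ is $n$-dualizable.

The pushforward formula [AF] gives $\int_V\bar A\simeq\int_{\mathbb R\times V}A$, naturally and monoidally in $V$. So for $k\le n-1$ we have $U_k(\bar A)\simeq U_k(A)$, compatibly with the radial products and the actions on $A$. By induction, (P) holds if and only if $A$ is dualizable over $U_k(A)$ for all $k\le n-1$.

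*Condition (S).* Put $u_0=A$ and $u_k=\eta(u_{k-1})$. For $k\geq1$, the source of $u_k$ is $\mathbf 1$ or an iterated identity of $\mathbf 1$. So by (M2), $u_n$ is a morphism $\mathbf 1\to T$ in $\mathrm{Mor}_1(\mathcal C)$, for some algebra $T$ that we need not compute. Condition (S) says that the left $T$-module $u_n$ is dualizable.

By (2), there is an equivalence
$$\mathrm{End}(u_{k-1})\simeq\mathrm{Hom}(\mathrm{id},u_{k-1}^Ru_{k-1})$$
that takes the identity to $u_k$. Passing to iterated endomorphisms gives
$$\Omega^n_A\simeq\Omega^{n-1}_{u_1}\simeq\cdots\simeq\Omega^1_{u_{n-1}}\simeq\mathrm{LMod}_T(\mathcal C),$$
and this composite takes the identity to $u_n$. Each step is given by composing with fixed morphisms, so it is $\mathcal C$-linear.

With Proposition B we obtain a $\mathcal C$-linear equivalence $\mathrm{LMod}_{U_n(A)}(\mathcal C)\simeq\mathrm{LMod}_T(\mathcal C)$ that takes $A$ to $u_n$. By (B4), (S) holds if and only if $A$ is dualizable over $U_n(A)$. ∎

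## 5. Proof of Proposition A

A reader who grants [GS], as [SSS] does, can skip this section. The argument is modelled on the principle that adjoints pass to condensations; compare [GJF]. From the preceding sections it uses only (M1), (M2), (B1), (B3), Lemma 1, (2) and (3).

We use the Yoneda lemma for $(\infty,2)$-categories [Hin20] and two standard facts about monads.

- **(i)** Let $P\to Q$ be a right adjoint in an $(\infty,2)$-category of $\mathrm{Cat}_\infty$-valued presheaves. If it is objectwise monadic, then $P$ is the Eilenberg–Moore object of its monad. This holds because Eilenberg–Moore objects are weighted limits [RV], and so are computed objectwise.
- **(ii)** A functor between two monadic ∞-categories over a common base is an equivalence if it commutes with the left adjoints, via the canonical comparison map. [HA, 4.7.3.16]

Objects have duals by (B3), applied to $\mathrm{Alg}^{n-1}(\mathcal C)$. So let $f:X\to Y$ be a $k$-morphism with $1\le k<n$.

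Let $\mathcal T$ be the following $(\infty,3)$-category, extracted from $\mathbb A$. Its objects are the $(k-1)$-morphisms parallel to $X$. Its 1- and 2-morphisms are the $k$- and $(k+1)$-morphisms of $\mathcal M$, and its 3-morphisms are homomorphisms. An adjunction of 1-morphisms in $\mathcal T$ is also one in $\mathcal M$, so we work in $\mathcal T$. Lemma 1 holds there with the same proof.

By (M2), each $\mathcal T(X,Y)$ has the form $\mathrm{Mor}_1(\mathcal D)$. Let $e\in\mathcal T(X,Y)$ and $e'\in\mathcal T(Y,X)$ be the unit algebras, that is, the initial objects for homomorphisms. Let $\pi:e\to f$ be the resulting regular morphism. We find an adjoint for $e$ and transfer it along $\pi$.

**Step 1: $e\dashv e'$.** Let $I$ be the unit algebra among the objects of $\mathcal T$. Let $p_X:I\to X$ be the regular morphism, with right adjoint $q_X$. The unit and counit are regular, so they have right adjoints. By (3), also $q_X\dashv p_X$. Therefore $p_Yq_X\dashv p_Xq_Y$.

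The composite $p_Yq_X$ is the free $(Y,X)$-bimodule on the monoidal unit of $\mathrm{Alg}^{n-k}(\mathcal V)$. Since $k<n$, that unit is an initial object. Hence $p_Yq_X\simeq e$, and likewise $p_Xq_Y\simeq e'$.

**Step 2: the presheaf $P_f(y)=\mathrm{Hom}(fy,\mathrm{id}_Y)$ on $\mathcal T(Y,X)$ is representable.** By Step 1, $P_e\simeq\mathrm{Hom}(-,e')$. The map $P_f\to P_e$ induced by $\pi$ has a left adjoint, induced by $\pi^R$. At $y$ it is precomposition with the regular morphism $\pi y$, so it is monadic by (B1).

By Yoneda, its monad is an algebra $g$ in $\mathrm{End}(e')$. Since $e'$ is the unit algebra, such an algebra is itself an object of $\mathcal T(Y,X)$. Let $\rho:e'\to g$ be the regular morphism. By (B1), the map
$$\rho^R\circ-:\mathrm{Hom}(-,g)\to\mathrm{Hom}(-,e')$$
is objectwise monadic with the same monad. By (i), $P_f\simeq\mathrm{Hom}(-,g)$ over $P_e$.

By Yoneda, the representing objects form a contravariant functor $f\mapsto f^\dagger$ of $(\infty,2)$-categories. We have shown that $e^\dagger=e'$, $f^\dagger=g$ and $\pi^\dagger=\rho^R$. Let $c_f:ff^\dagger\to\mathrm{id}_Y$ be the universal element.

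**Step 3: $c_f$ is the counit of an adjunction.** It suffices to show that, for all $x:Z\to X$ and $h:Z\to Y$, the functor
$$\theta_f:\mathrm{Hom}(x,f^\dagger h)\to\mathrm{Hom}(fx,h),\qquad\alpha\mapsto(c_fh)\circ(f\alpha),$$
is an equivalence.

This functor is natural in $f$. Indeed, the whiskering map
$$\mathrm{Hom}(y,f^\dagger)\simeq\mathrm{Hom}(fy,\mathrm{id}_Y)\to\mathrm{Hom}(fyh,h)$$
is natural in $y$ and $f$, and $\theta_f$ is its adjunct under left Kan extension along $y\mapsto yh$. Naturality for $\pi$ gives a commuting square
$$\begin{array}{ccc}
\mathrm{Hom}(x,f^\dagger h)&\xrightarrow{\ \theta_f\ }&\mathrm{Hom}(fx,h)\\[2pt]
{\scriptstyle(\rho h)^R\circ-}\big\downarrow&&\big\downarrow{\scriptstyle-\circ\,\pi x}\\[2pt]
\mathrm{Hom}(x,e'h)&\xrightarrow{\ \theta_e\ }&\mathrm{Hom}(ex,h).
\end{array}$$
The bottom map is an equivalence by Step 1. Since $\rho h$ and $\pi x$ are regular, both vertical maps are monadic by (B1). Their adjunctions are the images of the single adjunction $\pi\dashv\pi^R$, so naturality shows that $\theta$ commutes with the left adjoints. By (ii), $\theta_f$ is an equivalence. ∎

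## 6. Proof of Proposition B

We use Francis's description of the enveloping algebra of an $E_n$-algebra [Fra, §2 and Proposition 3.16]:

> The ∞-category of operadic $E_n$-modules over $A$ is $\mathcal C$-linearly equivalent to $\mathrm{LMod}_{U_n(A)}(\mathcal C)$. The module $A$ corresponds to $A$ with the radial action.

Here an operation with one module input is a configuration of discs around the module disc, and composing such operations is radial stacking.

It remains to identify $E_n$-modules with $\Omega^n_A$. This is folklore; a closely related recursion appears in [HW, §2.2]. We deduce it from Dunn additivity.

Let $\mathsf{CM}$ be the operad with colours $0$ and $1$ that has one operation whenever the input colours sum to the output colour, and none otherwise. For an ∞-operad $\mathcal O$, put $M\mathcal O=\mathcal O\times\mathsf{CM}$. Then
$$\mathrm{Mod}^{\mathcal O}(\mathcal C)=\mathrm{Alg}_{M\mathcal O}(\mathcal C)$$
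is the ∞-category of pairs $(A,N)$ consisting of an $\mathcal O$-algebra and an operadic module [Hin15, §5.2 and Appendix B]. The functors $\mathrm{pr}(A,N)=A$ and $s(A)=(A,A)$ are symmetric monoidal for the pointwise tensor product.

Fix $\mathcal O=E_m$ with $m\ge1$. For an ∞-operad $\mathcal P$, let $\mathcal Q(\mathcal P)$ be the ∞-category of the following data:

- a $\mathcal P$-algebra $A$ in $\mathrm{Alg}_{\mathcal O}(\mathcal C)$;
- a $\mathcal P$-module over $sA$ in $\mathrm{Mod}^{\mathcal O}(\mathcal C)$;
- an identification of its image under $\mathrm{pr}$ with the $A$-module $A$.

Multiplying the colours $0,1$ gives a map $M\mathcal P\otimes M\mathcal O\to M(\mathcal P\otimes\mathcal O)$, where $\otimes$ is the tensor product of ∞-operads. Restriction along it gives a symmetric monoidal functor
$$\Phi:\mathrm{Mod}^{\mathcal P\otimes\mathcal O}(\mathcal C)\to\mathcal Q(\mathcal P).$$

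**Lemma 6.** *$\Phi$ is an equivalence.*

*Proof.* An operation of $\mathsf{CM}$ factors uniquely along any partition of its inputs, because the intermediate colours must be the partial sums. So $\mathsf{CM}$ is flat, and $M$ has a right adjoint given by Day convolution [Hin20, §2.8]. This adjoint sends $\mathcal C$ to $\mathcal C'=\mathcal C\times\mathcal C$, with tensor product
$$(X_0,X_1)\otimes(Y_0,Y_1)=\bigl(X_0\otimes Y_0,\ (X_1\otimes Y_0)\sqcup(X_0\otimes Y_1)\bigr).\tag{4}$$
Thus the source of $\Phi$ is $\mathrm{Alg}_{\mathcal P}(\mathrm{Alg}_{\mathcal O}(\mathcal C'))$.

Since $M$ preserves colimits, both sides of $\Phi$ take colimits in $\mathcal P$ to limits. Now ∞-operads are generated under colimits by the trivial operad and the corollas, which are the free operads on one operation with distinct colours. For the trivial operad, $\Phi$ is the identity. So let $\mathcal P$ be the corolla with $r\ge0$ inputs. It suffices to compare spaces of objects, since we may also replace $\mathcal C$ by $\mathrm{Fun}([1],\mathcal C)$.

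An object on either side determines pairs $(A_i,N_i)$ for $0\le i\le r$ and an algebra map $\phi:B=A_1\otimes\cdots\otimes A_r\to A_0$. Fix these. The remaining data are as follows.

- In $\mathcal Q(\mathcal P)$, they are $B$-module maps $L_i\to\phi^*N_0$ for $1\le i\le r$. Here $L_i=A_1\otimes\cdots\otimes N_i\otimes\cdots\otimes A_r$, and $\phi^*$ is restriction.
- In the source, they are one $B$-module map $L\to\phi^*N_0$. Here $(B,L)$ is the tensor product of $(A_1,N_1),\dots,(A_r,N_r)$ in $\mathrm{Alg}_{\mathcal O}(\mathcal C')$.

The functor $\Phi$ restricts along $B$-module maps $L_i\to L$. On underlying objects these are the coproduct inclusions given by (4). Coproducts of modules are computed on underlying objects [HA, 3.4.4.6]. So $L=\coprod_iL_i$, and the two spaces agree. ∎

Let $\mathcal E_n$ be the ∞-category of pairs $(A,N)$ with $A$ an $E_n$-algebra and $N\in\Omega^n_A$. By (M1), $N$ is an object of $\mathrm{BMod}^n(\mathcal C)$ whose entire boundary is degenerate at $A$. Put $\mathrm{pr}(A,N)=A$ and $s(A)=(A,\mathrm{id})$. We claim that there is a symmetric monoidal equivalence
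$$\mathrm{Mod}^{E_n}(\mathcal C)\simeq\mathcal E_n$$
compatible with $\mathrm{pr}$ and $s$.

For $n=1$, this says that $E_1$-modules over $A$ are $(A,A)$-bimodules [HA, 4.4.1.28].

For $n>1$, write the boundary of the $n$-cube as
$$\bigl([0,1]\times\partial[0,1]^{n-1}\bigr)\cup\bigl(\{0,1\}\times[0,1]^{n-1}\bigr).$$
Degeneracy on the first part says that $N$ is a bimodule in $\mathcal E_{n-1}$ lying over the identity bimodule of $A$. Degeneracy on the second part says that both acting algebras are $sA$. By induction and [HA, 4.4.1.28], we get $\mathcal E_n\simeq\mathcal Q(E_1)$ for $\mathcal O=E_{n-1}$. Lemma 6 and $E_1\otimes E_{n-1}\simeq E_n$ now prove the claim.

Finally, take fibres over $A$. The fibre $\mathcal C$ over $\mathbf 1$ acts on both sides, so the resulting equivalence is $\mathcal C$-linear. Compatibility with $s$ says that it takes the module $A$ to the identity. Together with Francis's description, this proves Proposition B. ∎
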